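# The Complete Post-Newtonian Limit of Bimetric Theories of Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first post-Newtonian Lagrangian and metric of gravity with two dynamical metrics. The matter is a moving perfect fluid with no symmetry, and the interaction is any non-derivative potential whose Minkowski vacuum has positive squared masses. In the ghost-free theory of Hassan and Rosen the non-linear terms reduce to four simple integrals. They predict a Nordtvedt effect proportional to $(\beta_2+\beta_3)/(\beta_1+2\beta_2+\beta_3)$. Away from the Fierz-Pauli tuning, the massless limit has exactly the parameterised post-Newtonian form, and we give all ten parameters. The previously reported discontinuity in $\alpha_2$ is a gauge effect. The true discontinuities are in $\beta$ and the Whitehead parameter $\xi$, and they vanish if matter couples to one metric only. Finally, we prove from the full field equations that stationary, asymptotically flat solutions satisfy Einstein's vacuum equations up to terms that decay exponentially with distance, however strong the source.

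## 1. Introduction

Theories with two dynamical metrics go back to Isham, Salam and Strathdee [1], and their possible interactions were classified by Damour and Kogan [2]. Interest in them grew when a ghost-free interaction was found [3, 4]. Our aim is to obtain their complete first post-Newtonian dynamics.

The parameterised post-Newtonian (PPN) formalism [5] summarises the weak field of a metric theory in ten numbers. Massive fields bring in potentials that it does not contain. For such theories one needs the metric and the equations of motion themselves, and the PPN parameters emerge in limiting cases.

Clifton, Bañados and Skordis [6] carried out this programme for a three-parameter family of interactions. They found two masses, $M$ and $N$, and recovered general relativity at post-Newtonian order when both are large. For small masses they found $\gamma=1$ and reported $\alpha_2\neq0$. Their $O(4)$ metric at finite mass is a lengthy set of nested integrals, and their family predates the ghost-free theory.

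Hohmann later developed a PPN formalism for massless multimetric theories [7], and calculated $\gamma$ for a point mass in the ghost-free theory [8]. Static spherical solutions of that theory have been expanded to first [9] and second [10] order, and studied in the Vainshtein regime [11]. In quadratic gravity, which has a similar spectrum, the $O(4)$ metric has recently been found for a point mass [12]. We know of no post-Newtonian equations of motion for ghost-free bigravity, and of no calculation of its Nordtvedt effect.

Here we treat all interactions at once, for arbitrary fluid sources. This supplies the missing dynamics of the ghost-free theory, and corrects and completes the massless limit of [6]. For stationary systems we also replace the large-mass result of [6] by a non-perturbative one.

Sections 2 and 3 set out the theories and the method. Sections 4, 5 and 6 treat the perturbations at $O(2)$, $O(3)$ and $O(4)$, and Section 7 assembles the Lagrangian and the metric. Section 8 extracts the post-Newtonian parameters. Section 9 goes beyond perturbation theory, and Section 10 contains a discussion.

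## 2. Bimetric Theories of Gravity

We suppose that the two metrics have a flat, proportional vacuum, and rescale them so that it is $g=q=\eta$. For constants $m+n=1$, define

$$X=\tfrac12\ln(g^{-1}q),\qquad \bar g=g\,e^{2nX}=q\,e^{-2mX}.$$

The action is

$$S=\frac1{16\pi G}\int d^4x\left[a\sqrt{-g}\,R(g)+b\sqrt{-q}\,R(q)-\sqrt{-\bar g}\,I(X)\right]+S_m[\hat g],\tag{1}$$

where $a,b>0$ and $a+b=1$. We set $G=1$. Matter couples to

$$\hat g=\bar g\left(1+2d\,X^2+O(X^3)\right).$$

This includes coupling to a single metric ($mn=d=0$), the linear combination $mg+nq$ of [6] ($d=mn$), and the composite metric of [13] ($d=mn/2$).

The interaction is any smooth function of the traces $[X^j]$. The vacuum equations remove its constant and linear terms, so $I=abM^2\left(I_2+I_3+O(X^4)\right)$ with

$$I_2=[X^2]-(1-\epsilon)[X]^2,\qquad I_3=\lambda_1[X^3]+\lambda_2[X][X^2]+\lambda_3[X]^3.\tag{2}$$

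The spin-2 mass is $M$, and the scalar mass is given by

$$N^2=\frac{3-4\epsilon}{2\epsilon}M^2.$$

We assume $M^2>0$ and $0\le\epsilon<3/4$. The Fierz-Pauli case $\epsilon=0$ has $N=\infty$, and terms labelled by $N$ are then to be dropped. It contains both the theory of [1] and the ghost-free theory.

Three combinations will recur:

$$k=\frac{n-b}{ab},\qquad \alpha=abk^2,\qquad \mu=mnk^2.\tag{3}$$

In the notation of [6], our $b$ and $n$ are $X_0^2/(1+X_0^2)$ and $nX_0^2$, and our $\alpha$ is $X_0^2(1-n(1+X_0^2))^2$.

## 3. The Post-Newtonian Approach

The matter is a smooth, compactly supported perfect fluid. Its conserved density $\rho$ obeys $\dot\rho+\nabla\cdot(\rho\mathbf v)=0$. Its specific internal energy is $\Pi$ and its pressure is $p$. As usual, $\rho\sim v^2\sim\Pi\sim p/\rho\sim O(2)$ and $\partial_t\sim O(1)$, and the expansion is a formal one.

We work with the action, following Fokker [14]. Write $\bar g_{00}=-e^{-2u}$, and let $\varphi$ denote the time-time and space-space components of all fields. We require the trace-free part of $\bar g_{ij}$ to be transverse. This fixes the spatial coordinates completely, so it may be imposed in the action.

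The Lagrangian is then $L_0+L_1+O(8)$. The $O(4)$ part has the form

$$L_0=\tfrac12\langle\varphi,\mathsf K\varphi\rangle+\int\rho\left(u+\tfrac12v^2-\Pi\right),$$

with $\mathsf K$ symmetric. The time-space components appear only in the $O(6)$ part, $L_1$.

Let $\varphi^{(2)}[\rho]$ extremise $L_0$. By stationarity, the post-Newtonian Lagrangian of the fluid is $L_0+L_1$ evaluated on $\varphi^{(2)}$, and extremised over the time-space components.

The next correction to the fields is $\varphi^{(4)}=-\mathsf K^{-1}\delta L_1/\delta\varphi$. Since $\rho$ is the source of $u$ and $\mathsf K$ is symmetric,

$$u^{(4)}(\mathbf x)=\int\frac{\delta\varphi^{(2)}}{\delta\rho(\mathbf x)}\cdot\frac{\delta L_1}{\delta\varphi}.\tag{4}$$

Terms containing $\dot\varphi$ are integrated by parts in time. Equation (4) gives $\hat g_{00}$ to $O(4)$ without any need for the $O(4)$ spatial metrics.

With $r=|\mathbf x-\mathbf x'|$, we will use

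$$\mathcal W_c(f)=\int f(\mathbf x')\frac{e^{-cr}}{r}\,d^3x',\qquad \mathcal X_c=\int\rho(\mathbf x')\frac{1-e^{-cr}}{c}\,d^3x',$$

and $U_c=\mathcal W_c(\rho)$. In particular $\mathcal X_0=\int\rho\,r\,d^3x'$. The symbol $\simeq$ means equality up to a spatial divergence.

## 4. Newtonian Perturbations to $O(2)$

The vector and tensor parts of $\varphi$ have no source, and their regular decaying solutions vanish. For the scalar parts we write

$$\bar g=\mathrm{diag}(-e^{-2u},e^{2w}\delta_{ij}),\qquad X=kY,\qquad Y=\mathrm{diag}(-P,\ Q\delta_{ij}+H_{ij}),$$

where $H_{ij}=\chi_{,ij}$, $u=U+\alpha P$ and $w=\Psi+\alpha Q$.

Label $g$ and $q$ by $A=1,2$. Each has lapse $e^{\Phi_A}$ and spatial metric $e^{2\Psi_A}e^{2s_AH}$, with

$$\Phi_A=-U-t_AP,\qquad\Psi_A=\Psi+t_AQ,\qquad s_A=(-nk,\,mk),\qquad t_A=s_A+\alpha=(-bk,\,ak).$$

Define $\langle f\rangle=af_1+bf_2$. From $t_1t_2=-\alpha$ and $s_1s_2=-\mu$ we obtain

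$$\begin{gathered}\langle t\rangle=0,\qquad\langle t^2\rangle=\langle st\rangle=-\langle s\rangle=\alpha,\\ \langle t^3\rangle=\mu-\alpha+\alpha^2,\qquad\langle st^2\rangle=\mu-\alpha,\qquad\langle s^2t\rangle=\mu-\alpha-\alpha^2.\end{gathered}\tag{5}$$

The static Einstein-Hilbert action is expanded in Appendix A. With $D=Q-P$, the field-dependent part of $16\pi L_0$ is

$$\int 2|\nabla(\Psi-U)|^2-2|\nabla U|^2+\alpha\left[2|\nabla D|^2-2|\nabla P|^2-M^2I_2(Y)\right]+16\pi\rho\,(U+\alpha P).$$

The massless variables give $\Psi=U=\mathcal W_0(\rho)$. Varying $\chi$, $Q$ and $P$ in turn gives

$$Q+\Delta\chi=(1-\epsilon)[Y],\qquad D=M^2\chi,\qquad(\Delta-M^2)(P+Q)=-8\pi\rho.$$

The first equation says that $\epsilon[Y]=2Q-P$. Eliminating $[Y]$ and $\chi$ then gives $(\Delta-N^2)(2Q-P)=-4\pi\rho$. Hence

$$P=\tfrac13(4U_M-U_N),\qquad Q=\tfrac13(2U_M+U_N),\qquad D=M^2\chi=\tfrac23(U_N-U_M),\tag{6}$$

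in agreement with [6]. We write $u=\mathcal G_u(\rho)$ and $w=\mathcal G_w(\rho)$, where

$$\mathcal G_u=\mathcal W_0+\tfrac\alpha3(4\mathcal W_M-\mathcal W_N),\qquad\mathcal G_w=\mathcal W_0+\tfrac\alpha3(2\mathcal W_M+\mathcal W_N).$$

On this solution $L_0=\int\rho\left(\tfrac12v^2-\Pi+\tfrac12u\right)$.

## 5. Post-Newtonian Perturbations to $O(3)$

Parameterise the time-space components by

$$\hat g_{0i}=B_i+\alpha C_i,\qquad 2Y_{0i}=C_i+\dot\chi_{,i}.$$

The extrinsic curvatures of the two metrics are then

$$K^A_{ij}=\dot U\delta_{ij}-B_{(i,j)}+t_A\left(\dot Q\delta_{ij}-C_{(i,j)}\right).$$

The terms $\langle K_{ij}K_{ij}-K^2\rangle$, the mass term and the matter coupling together give

$$16\pi L_t=\int\mathcal K(\dot U,\mathbf B)+\alpha\mathcal K(\dot Q,\mathbf C)+\tfrac12\alpha M^2|\mathbf C+\nabla\dot\chi|^2+16\pi\rho\,\mathbf v\cdot(\mathbf B+\alpha\mathbf C),\tag{7}$$

where $\mathcal K(f,\mathbf B)=-6f^2+4f\,\nabla\cdot\mathbf B+\frac12|\nabla\times\mathbf B|^2$. The field equations are

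$$\nabla\times\nabla\times\mathbf B=4\nabla\dot U-16\pi\rho\mathbf v,\qquad \nabla\times\nabla\times\mathbf C+M^2\mathbf C=\nabla(4\dot Q-\dot D)-16\pi\rho\mathbf v.$$

Mass conservation gives $\nabla\cdot\mathcal W_c(\rho\mathbf v)=-\dot U_c$, and (6) gives $2Q-D=2U_M$. The solutions are therefore

$$\mathbf B=-4\mathcal W_0(\rho\mathbf v)-\tfrac12\nabla\dot{\mathcal X}_0,\qquad\mathbf C=-4\mathcal W_M(\rho\mathbf v)+\nabla\dot\chi.\tag{8}$$

We have used the freedom in the time coordinate to set $\nabla\cdot\mathbf B=3\dot U$. Note also that $\nabla\cdot\mathbf C=4\dot U_M+\Delta\dot\chi$.

At the extremum, the terms of (7) quadratic in $\mathbf B$ and $\mathbf C$ equal minus one half of the linear ones. The terms in $\chi$ cancel, and the integrand becomes

$$2\dot U^2+\alpha(8\dot Q\dot U_M-6\dot Q^2)-32\pi\rho\,\mathbf v\cdot\boldsymbol{\mathcal V},\qquad \boldsymbol{\mathcal V}=(\mathcal W_0+\alpha\mathcal W_M)(\rho\mathbf v).$$

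Using (6), we find

$$L_t=\int\frac1{8\pi}\left[\dot U^2+\frac\alpha3\left(4\dot U_M^2-\dot U_N^2\right)\right]-2\rho\,\mathbf v\cdot\boldsymbol{\mathcal V}.\tag{9}$$

## 6. Post-Newtonian Perturbations to $O(4)$

### 6.1 The remaining terms in the Lagrangian

The fluid Lagrangian is $-\int\rho\,(d\tau/dt)(1+\Pi)$, with $\Pi$ evaluated at the proper density $\rho(1-\frac12v^2-3w)$. From now on $\Pi$ and $p$ are evaluated at $\rho$. Leaving aside the vector coupling and the term in $d$, the $O(6)$ part is

$$L_f=\int\rho\left[\tfrac18v^4+\left(w+\tfrac12u\right)v^2+\Pi\left(u+\tfrac12v^2\right)-\tfrac12u^2\right]+p\left(3w+\tfrac12v^2\right).\tag{10}$$

What remains is the cubic part of the static gravitational action, derived in Appendix A, and the term in $d$. With $S_{ij}=[H]\delta_{ij}-2H_{ij}$, they give

$$\begin{aligned}16\pi L_3=\int\Big\{&\,2D\left[(\mu-\alpha+\alpha^2)\left(|\nabla D|^2-|\nabla P|^2\right)-2\alpha\nabla U\cdot\nabla P\right]\\&+2S_{ij}\left[(\mu-\alpha)D_{,i}D_{,j}+\alpha(U-P)_{,i}(U-P)_{,j}-\mu P_{,i}P_{,j}\right]\\&+(\mu-\alpha-\alpha^2)M^2\left([H^3]-[H][H^2]\right)\\&-\alpha M^2\left[(3w-u)I_2(Y)+kI_3(Y)\right]-16\pi dk^2\rho P^2\Big\}.\end{aligned}\tag{11}$$

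Every field here is given explicitly by (6).

### 6.2 The $O(4)$ potential

We now apply (4). The contribution of $L_f$ is immediate.

For $L_t$ we vary (7) at fixed $\mathbf B$ and $\mathbf C$, which is allowed because $L_t$ is stationary in them. The massless part vanishes, since $\nabla\cdot\mathbf B=3\dot U$. The rest is

$$\begin{aligned}\delta L_t&=\frac\alpha{16\pi}\int(4\nabla\cdot\mathbf C-12\dot Q)\,\delta\dot Q-(\nabla\cdot\mathbf C+\Delta\dot\chi)\,\delta\dot D\\&=\frac{\alpha}{12\pi}\int\left(4\dot U_M\,\delta\dot U_M-\dot U_N\,\delta\dot U_N\right)-\alpha\int\dot\chi\,\delta\dot\rho.\end{aligned}$$

The convolution of two Yukawa kernels of mass $c$ is $2\pi e^{-cr}/c$, so $\mathcal W_c(\ddot U_c)=-2\pi\ddot{\mathcal X}_c$. The contribution of $L_t$ to $u^{(4)}$ is therefore $\dot f$, where

$$f=\alpha\,\partial_t\left[\chi+\tfrac16(4\mathcal X_M-\mathcal X_N)\right].\tag{12}$$

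## 7. Perturbations Coupled to Matter Fields

A change of time coordinate at $O(3)$ subtracts $2\dot f$ from $\hat g_{00}$ and $f_{,i}$ from $\hat g_{0i}$. This removes (12) and brings us to the standard post-Newtonian gauge. Our general result is the Lagrangian

$$L=\int\rho\left(\tfrac12v^2-\Pi+\tfrac12u\right)+L_t+L_f+L_3,\tag{13}$$

with the last three terms given by (9)–(11), together with the metric

$$\begin{aligned}\hat g_{00}&=-1+2u-2u^2+2\mathcal G_u\left(\rho\left(\tfrac12v^2+\Pi-u\right)\right)+2\mathcal G_w(\rho v^2+3p)+2\frac{\delta L_3}{\delta\rho},\\ \hat g_{0i}&=-4\mathcal V_i-\tfrac12\dot{\mathcal X}_{,i},\\ \hat g_{ij}&=(1+2w)\delta_{ij}.\end{aligned}\tag{14}$$

Here $\mathcal X=\mathcal X_0+\frac\alpha3(4\mathcal X_M-\mathcal X_N)$, and

$$\frac{\delta L_3}{\delta\rho}=-dk^2P^2+\mathcal W_0\left(\frac{\delta L_3}{\delta U}\right)+\mathcal W_M\left(\frac{\delta L_3}{\delta U_M}\right)+\mathcal W_N\left(\frac{\delta L_3}{\delta U_N}\right).\tag{15}$$

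The first term of (15) accounts for the difference between $\hat g_{00}$ and $\bar g_{00}$. When $k=0$, equations (13) and (14) are those of general relativity.

## 8. Post-Newtonian Parameters, and Observable Effects

**Large masses**

By the identity (A.2), the part of $L_3$ quadratic in $U$ is $-\alpha\int\rho\nabla\chi\cdot\nabla U$. Every other term has at least two massive factors. All the sources in (15) therefore decay exponentially away from the matter.

Many Compton wavelengths from the matter, (14) is thus the metric of general relativity, with one extra localised source added to $\rho\Pi+3p$:

$$\varsigma=-\alpha\rho P+\frac{\delta L_3}{\delta U}=-\frac{8\pi\alpha}{3}\left(\frac4{M^2}-\frac1{N^2}\right)\rho^2+O(M^{-4}).\tag{16}$$

The second form holds for large $M$ at fixed $\epsilon$, where the equations of Section 4 give $M^2I_2(Y)\approx8\pi\rho P$. The ten PPN parameters have their general relativistic values. The $\rho^2$ potential, which was found in [6] only for the theory of [1], is in fact generic.

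**Small masses**

Let $M\to0$ at fixed $\epsilon>0$, with the other parameters also fixed. Then $P,Q\to U$, and Newton's constant becomes $1+\alpha$. Up to a constant,

$$\chi\to\sigma\mathcal X_0,\qquad\sigma=\frac{N^2-M^2}{3M^2}.$$

All the terms in (14) other than $\delta L_3/\delta\rho$ tend to those of general relativity.

To take the limit of $L_3$ we use the following bounds on the kernels, in which $C$ and $c$ are positive constants independent of $M$:

- those of $P$, $Q$ and $H$ are at most $Ce^{-cMr}/r$;
- that of $D$ is at most $CM$;
- those of $\nabla D$ and $\nabla(U-P)$ are at most $C\min(M^2,r^{-2})$;
- that of $\nabla P$ is at most $C/r^2$.

The first line of (11) is then $O(M)$, and the terms with a factor $M^2$ are $O(M^2\ln M)$. In the second line only $-2\mu S_{ij}P_{,i}P_{,j}$ survives, and it converges by dominated convergence. The same estimates apply to $\delta L_3/\delta\rho$, because the kernels are locally integrable. Using (A.2),

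$$L_3\to\int\rho\left(\mu\sigma\,\nabla\mathcal X_0\cdot\nabla U-dk^2U^2\right).\tag{17}$$

Appendix C shows that the resulting metric has exactly the PPN form, with

$$\begin{gathered}\gamma=1,\qquad\alpha_1=\alpha_2=\alpha_3=\zeta_1=\zeta_2=\zeta_3=\zeta_4=0,\\ \xi=\frac{mnk^2}{(1+\alpha)^2}\,\frac{N^2-M^2}{3M^2},\qquad\beta=1+\xi+\frac{dk^2}{(1+\alpha)^2}.\end{gathered}\tag{18}$$

There are no preferred-frame effects. The value $\alpha_2\neq0$ in [6] was read from $\hat g_{0i}$ in a gauge in which only the $\chi$ term of (12) has been removed. In the massless limit $\hat g_{00}$ then still contains $\alpha\ddot{\mathcal X}_0$, so that gauge is not the standard one. The bound $\alpha\lesssim1.2\times10^{-7}$ inferred there from $\alpha_2$ does not follow.

For the coupling used in [6] we have

$$\beta-1=\frac{mnk^2}{(1+\alpha)^2}\,\frac{2M^2+N^2}{3M^2}.$$

General relativity is therefore recovered at this order if and only if matter couples to $g$ alone, to $q$ alone, or to the massless combination. In the first two cases this happens for any value of $\alpha$.

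**Ghost-free theory**

In the theory of [4] matter couples to $g$, so $n=d=\epsilon=0$ and $\alpha=b/a$. The interaction is $I=\sum_j\beta_je_j(e^X)$, where the $e_j$ are the elementary symmetric polynomials. Define

$$\hat\beta=\frac{\beta_2+\beta_3}{\beta_1+2\beta_2+\beta_3},\qquad\nu=(1+\alpha)\hat\beta,\qquad W=U_M.$$

Then $u=U+\frac43\alpha W$ and $w=U+\frac23\alpha W$. Appendix B reduces (11) to

$$L_3=\alpha\int\rho\left(c_1W^2+\frac{\nu}{9M^2}|\nabla W|^2\right)+\frac{M^2}{4\pi}\left(c_2W^3-\frac43UW^2\right),\tag{19}$$

where

$$c_1=\frac{3+4\alpha+7\nu}{18},\qquad c_2=\frac{25-44\alpha+19\nu}{54}.$$

Equations (13) and (19) give the full post-Newtonian dynamics of the theory. The metric is (14), with

$$\begin{aligned}\frac1\alpha\frac{\delta L_3}{\delta\rho}={}&c_1W^2+\frac{\nu|\nabla W|^2}{9M^2}-\frac{M^2}{3\pi}\mathcal W_0(W^2)\\&+\mathcal W_M\left(2c_1\rho W-\frac{2\nu\nabla\cdot(\rho\nabla W)}{9M^2}+\frac{M^2}{12\pi}\left(9c_2W^2-8UW\right)\right).\end{aligned}\tag{20}$$

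*The field of a spherical body.* Outside a static spherical body we have $U=m_0/r$ and $W=m_1e^{-s}/r$, where $s=Mr$. The convolutions in (20) solve radial equations, which can be integrated in terms of the exponential integrals $E_j$. We absorb the homogeneous solutions into $m_0$ and $m_1$, and write $\hat g_{00}=-1+2u-2\beta(r)u^2$. Then

$$\beta(r)=1-\frac{\alpha\,\mathcal F(s)}{\left(m_0+\frac43\alpha m_1e^{-s}\right)^2},\tag{21}$$

where

$$\begin{aligned}\mathcal F={}&m_1^2\left\{e^{-2s}\left[c_1+\frac{\nu(1+s)^2}{9s^2}\right]+\tfrac23sE_2(2s)+\tfrac32c_2s\left[e^sE_1(3s)-e^{-s}E_1(s)\right]\right\}\\&-\tfrac43m_0m_1s\left[e^{-s}\ln s+e^sE_1(2s)\right].\end{aligned}$$

This special case overlaps with the second-order solution of [10], with which we have not made a term-by-term comparison.

It does provide two checks. The ratio $\gamma(r)=w/u$ is that of [8]. Also, for a small body $m_0\approx m_1$, and at $s\ll1$ the leading correction to $u$ is $\alpha\nu m_0^2/(9M^2r^4)$. The same term follows by expanding equations (38) and (40) of [11], whose parameter $\alpha$ is our $-\hat\beta$.

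*The Nordtvedt effect.* Consider a spherical body in hydrostatic equilibrium, of radius $R\ll1/M$, placed in external potentials $U_e$ and $W_e$. Let $J=\int\rho U$ for the body alone. Up to relative corrections of order $MR$, its binding energy, pressure and total energy satisfy

$$\Omega=-\tfrac16(3+4\alpha)J,\qquad3\int p=-\Omega,\qquad E=\int\rho(1+\Pi)+\Omega.$$

Giving the body a uniform velocity in (13) shows that its inertial mass is $E$.

Its equilibrium configuration extremises $L$. The coupling linear in the external potentials can therefore be evaluated on the undisturbed body. We leave out the familiar Newtonian form factor $1+O(M^2R^2)$. The Newtonian term and $L_f$ then give

$$(E+\Omega)u_e-\Omega w_e=Eu_e-\tfrac19\alpha(3+4\alpha)JW_e.$$

In (19), the term in $c_1$ gives $2\alpha c_1JW_e$. For the gradient term, spherical symmetry replaces $W_{e,ij}$ by $\frac13M^2W_e\delta_{ij}$. Since $\int\rho\,\mathbf x\cdot\nabla U=-J/2$, that term gives $-\alpha\nu JW_e/27$. The remaining terms depend on the body's structure only at higher order in $MR$. The sum is

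$$L_{\rm int}=EU_e+\tfrac43\alpha\left(E+\tfrac59\nu J\right)W_e.\tag{22}$$

The massless field couples to the energy, while the charge of the massive field has an extra part $\frac59\nu J$. At separations much less than $1/M$, the ratio of passive to inertial mass is $1-\eta_N|\Omega|/E$ [15], with

$$\eta_N=-\frac{40}{3}\,\frac{\alpha(1+\alpha)}{(3+4\alpha)^2}\,\frac{\beta_2+\beta_3}{\beta_1+2\beta_2+\beta_3}.\tag{23}$$

The effect vanishes when $\beta_2+\beta_3=0$, which includes the minimal model. In that case (21) has a finite limit as $s\to0$, and

$$\gamma=\frac{3+2\alpha}{3+4\alpha},\qquad\beta=1-\frac{\alpha}{2(3+4\alpha)}.$$

These satisfy $4\beta-\gamma-3=0$, in agreement with (23), although neither has its general relativistic value.

These expansions require the relative perturbation $X$ to be small. When $MR\ll1$ this means $(1+\alpha)\rho\ll M^2$, so that the bodies are not Vainshtein screened [16].

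## 9. Beyond Post-Newtonian Order

We now drop the weak-field assumption on the source. Consider a smooth, time-independent solution of the vacuum equations of (1) in a region $r>R_0$. Suppose that $g$ and $q$ tend to $\eta$ at infinity, and that each of their derivatives is bounded. No spatial symmetry or rate of decay is assumed.

We will show that, for every $0<\kappa<\min(M,N)$,

$$X=O(e^{-\kappa r}),\qquad R_{\mu\nu}(\hat g)=O(e^{-\kappa r}),\tag{24}$$

and that the same bounds hold for all derivatives.

### 9.1 The field equations

Set $\mathring g=ge^{2bX}$, $\phi=\mathring gX$ and $\theta=[X]$. Let $\mathcal O_2$ denote any smooth expression in finitely many derivatives of $\mathring g$ and $\phi$ that vanishes to second order in $\phi$ and its derivatives. This class is closed under differentiation. The field equations are

$$G_{\mu\nu}(g)=bM^2\mathcal M_{\mu\nu}+\mathcal O_2,\qquad G_{\mu\nu}(q)=-aM^2\mathcal M_{\mu\nu}+\mathcal O_2,$$

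where $\mathcal M=\phi-(1-\epsilon)\theta\mathring g$.

Now $g=\mathring g-2b\phi+\mathcal O_2$ and $q=\mathring g+2a\phi+\mathcal O_2$. The weighted sum and the difference of the two equations are therefore

$$G_{\mu\nu}(\mathring g)=\mathcal O_2,\qquad2\,\delta G_{\mu\nu}[\phi]=-M^2\mathcal M_{\mu\nu}+\mathcal O_2,\tag{25}$$

where $\delta G$ is the linearisation about $\mathring g$. The absence of a linear term in the first equation is the known fact that the massless field does not source the massive one [17].

By the first equation, the Ricci tensor of $\mathring g$ can be absorbed into $\mathcal O_2$. The divergence of the second then gives $\nabla^\mu\phi_{\mu\nu}=(1-\epsilon)\nabla_\nu\theta+\mathcal O_2$. Substituting this back, and taking the trace, we find

$$\begin{aligned}(\Box-M^2)\phi_{\mu\nu}+2R_{\mu\rho\nu\sigma}\phi^{\rho\sigma}&=(1-2\epsilon)\left(\nabla_\mu\nabla_\nu\theta+\tfrac12M^2\theta\,\mathring g_{\mu\nu}\right)+\mathcal O_2,\\2\epsilon\,\Box\theta-(3-4\epsilon)M^2\theta&=\mathcal O_2.\end{aligned}\tag{26}$$

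### 9.2 The decay estimate

By interpolation, all derivatives of $\mathring g-\eta$ and $\phi$ tend to zero. On time-independent components, $\Box$ is thus $\Delta$ plus an operator whose coefficients tend to zero with all their derivatives.

For $\ell>0$ define

$$\|h\|_j=\sup_{\mathbf x}\ e^{\kappa\min(|\mathbf x|,\ell)}\,\|h\|_{C^{j,1/2}(B_{\mathbf x})},$$

where $B_{\mathbf x}$ is the unit ball about $\mathbf x$. The weight is bounded, and changes by a factor of at most $e^{\kappa|\mathbf x-\mathbf x'|}$ between two points. For $c>\kappa$, the Yukawa Green's function and the interior Schauder estimate [18] therefore give

$$\|h\|_2\le C\,\|(\Delta-c^2)h\|_0\tag{27}$$

for any $h$ on $\mathbb R^3$ that is bounded with its derivatives. The constant $C$ does not depend on $\ell$.

Let $\zeta$ be a smooth cut-off that vanishes for $r<R$ and equals one for $r>R+1$. Below, $C_R$ and $\delta_R$ denote constants independent of $\ell$, with $\delta_R\to0$ as $R\to\infty$. Balls centred in $r\le R+2$ contribute at most $C_R$ to any norm.

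The terms $\mathcal O_2$ in (26) contain more than two derivatives of $\phi$, so they need separate treatment. On the remaining balls, for some finite $j$, the interpolation inequality gives

$$\|\mathcal O_2\|_{C^{2,1/2}}\le C\|\phi\|_{C^j}^2\le C\|\phi\|_{C^0}^{3/2}\|\phi\|_{C^{4j}}^{1/2}\le\delta_R\|\phi\|_{C^0}.$$

The second equation in (26) now implies

$$\|\zeta\theta\|_2\le C_R+\delta_R\|\zeta\phi\|_2.$$

This follows from (27) with $c=N$ if $\epsilon>0$, and directly if $\epsilon=0$. Applying (27) with $c=M$ to the first equation gives

$$\|\zeta\phi\|_2\le C_R+C\|\zeta\theta\|_2+\delta_R\|\zeta\phi\|_2.$$

The norms are finite, so for large $R$ the terms in $\delta_R$ can be absorbed. This bounds $\|\zeta\phi\|_2$ uniformly in $\ell$, and letting $\ell\to\infty$ gives $\phi=O(e^{-\kappa r})$.

Interpolation extends the bound to each derivative, at an arbitrarily small cost in $\kappa$. The first equation in (25) then gives $R_{\mu\nu}(\mathring g)=O(e^{-2\kappa r})$. Since $\hat g-\mathring g=O(\phi)$, this proves (24).

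Any asymptotic expansion of $\hat g$ in powers of $1/r$ must therefore satisfy Einstein's vacuum equations at every order. This applies equally to rotating stars and to black holes.

## 10. Discussion

We have found the post-Newtonian Lagrangian (13) and metric (14) for the bimetric theories (1). At this order the interaction enters only through two masses and three cubic coefficients. In the ghost-free theory one mass and one cubic coefficient remain, and the non-linear terms are given by (19). That coefficient controls the violation of the strong equivalence principle, through (23).

The two limits studied in [6] are both sharpened. For small masses and $\epsilon>0$, all ten PPN parameters are given by (18). Only $\beta$ and $\xi$ can differ from general relativity, and only if matter couples to both metrics. For non-zero masses, no power-law violation of Einstein's equations appears in the far field of a stationary system, at any order.

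These results have definite limits. Sections 4 to 8 use a formal expansion, and the massless limit is taken order by order. Higher orders can contain inverse powers of $M$, so (18) should not be turned into a bound without first checking that the system is unscreened. Section 9 concerns solutions that are assumed to exist. We have not treated $N=0$, where [6] finds long-ranged deviations. Nor have we addressed stability: the scalar in (6) is a ghost, and a generic Fierz-Pauli interaction has the Boulware-Deser instability [19].

## Appendix A: The Static Action

Take a metric with lapse $e^\Phi$ and spatial part $e^{2\Psi}\tilde\gamma$, and put $\Sigma=\Phi+\Psi$. The conformal transformation of the spatial curvature and one integration by parts give

$$\sqrt{-g}\,R\simeq\sqrt{\tilde\gamma}\,e^\Sigma\left[\tilde R+2\tilde\gamma^{ij}\left(\Sigma_{,i}\Sigma_{,j}-\Phi_{,i}\Phi_{,j}\right)\right].$$

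In our case

$$\tilde\gamma=e^{2sH}=(1+sH)^2+s^2H^2+O(H^3).$$

The metric $(1+sH)^2$ is flat, because it is the Euclidean metric in the coordinates $\mathbf x+s\nabla\chi$. This is the usual Stückelberg description of the longitudinal mode [20].

Flat metrics are stationary points of $\int\sqrt{\tilde\gamma}\tilde R$, so that integral is $O(H^4)$. Pointwise, to leading order,

$$\tilde R=s^2(\partial_i\partial_j-\delta_{ij}\Delta)(H^2)_{ij},\qquad\sqrt{\tilde\gamma}\,\tilde\gamma^{ij}=\delta_{ij}+sS_{ij}.$$

The quadratic action is therefore $\int2|\nabla\Sigma|^2-2|\nabla\Phi|^2$. The cubic action is

$$\int2(\Sigma\delta_{ij}+sS_{ij})(\Sigma_{,i}\Sigma_{,j}-\Phi_{,i}\Phi_{,j})+s^2(H^2)_{ij}(\Sigma_{,ij}-\delta_{ij}\Delta\Sigma).\tag{A.1}$$

On the solution (6) we have $\Sigma=tD=tM^2\chi$ and $\Phi=-U-tP$. Averaging (A.1) with (5) gives the first three lines of (11). The last line comes from $\sqrt{-\bar g}=e^{3w-u}$ and from the lapse of $\hat g$.

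Integration by parts also gives, for any function $h$,

$$S_{ij}h_{,i}h_{,j}\simeq2\,\Delta h\,\nabla\chi\cdot\nabla h.\tag{A.2}$$

## Appendix B: The Ghost-Free Interaction

Expand $I$ in $Z=e^X-1$. The vacuum conditions remove $e_0(Z)$ and $e_1(Z)$, leaving

$$I=-(\beta_1+2\beta_2+\beta_3)\left[e_2(Z)+(1+\hat\beta)e_3(Z)\right]+O(X^4).$$

Hence $2abM^2=\beta_1+2\beta_2+\beta_3$ and

$$I_3=[X^3]-[X][X^2]-2(1+\hat\beta)e_3(X).$$

For $n=0$ we also have $\mu=0$ and $k=-(1+\alpha)$.

Set $M=1$, and define $\varrho=4\pi\rho$, $z=\Delta W=W-\varrho$ and $F=z^2-W_{,ij}W_{,ij}$. Then $P=\frac43W$, $D=\chi=-\frac23W$ and $Y=\frac23\mathrm{diag}(-2W,\ W\delta_{ij}-W_{,ij})$. Since $\det W_{,ij}$ is a divergence,

$$\begin{aligned}I_2(Y)&=\tfrac49(6W^2-F),\\ [Y^3]-[Y][Y^2]&=\tfrac8{27}(-12W^3+6W^2z-2WF)+[H^3]-[H][H^2],\\2e_3(Y)&\simeq\tfrac8{27}(-10W^3+6W^2z-WF).\end{aligned}$$

The terms cubic in $H$ cancel the third line of (11), as expected in a ghost-free theory. The others are reduced with (A.2) and

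$$\begin{gathered}W|\nabla W|^2\simeq-\tfrac12W^2z,\qquad W\nabla U\cdot\nabla W\simeq\tfrac12\varrho W^2,\\WF\simeq-\tfrac32z|\nabla W|^2\simeq\tfrac34(W^3-\varrho W^2)+\tfrac32\varrho|\nabla W|^2,\\UF\simeq\varrho\left(\nabla U\cdot\nabla W+\tfrac12|\nabla W|^2-\tfrac12W^2\right).\end{gathered}$$

The contributions of the parts of (11) to $16\pi L_3/\alpha$ are as follows.

| Part of (11) | $UW^2$ | $W^3$ | $\varrho W^2$ | $\varrho(\nabla W)^2$ | $\varrho\nabla U\cdot\nabla W$ |
|---|---|---|---|---|---|
| First line | $0$ | $\frac89(1-\alpha)$ | $\frac89(1+\alpha)$ | $0$ | $0$ |
| Second line | $0$ | $\frac{16}9$ | $0$ | $0$ | $-\frac89$ |
| $I_2$ term | $-\frac{16}3$ | $-\frac{14}9\alpha$ | $-\frac29(2+\alpha)$ | $\frac49(1+\alpha)$ | $\frac89$ |
| Third line and $I_3$ | $0$ | $\frac{38\nu-22(1+\alpha)}{27}$ | $\frac29(1+\alpha+7\nu)$ | $\frac49(\nu-1-\alpha)$ | $0$ |

Adding the rows and restoring $M$ gives (19).

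## Appendix C: The Massless Limit in PPN Form

In this appendix $U$ and $\mathcal X$ include the factor $1+\alpha$, and we use units in which this Newton's constant is one. The potentials $\Phi_W$, $\Phi_1$, $\Phi_2$, $\Phi_4$, $\mathcal A$, $V_i$ and $W_i$ are those of [5]. With $\beta$ and $\xi$ defined by (18), equation (17) reads

$$L_3=\int\rho\left[\xi\,\nabla\mathcal X\cdot\nabla U-(\beta-1-\xi)U^2\right].$$

The functional derivatives we need are

$$\frac{\delta}{\delta\rho}\int\rho U^2=U^2+2\Phi_2,$$

$$\frac\delta{\delta\rho}\int\rho\,\nabla\mathcal X\cdot\nabla U=\nabla\mathcal X\cdot\nabla U-\nabla\cdot\mathcal W_0(\rho\nabla\mathcal X)-\int r\,\nabla'\cdot(\rho\nabla'U)\,d^3x'.$$

The Whitehead potential is

$$\Phi_W=\iint\rho'\rho''\frac{\mathbf x-\mathbf x'}{|\mathbf x-\mathbf x'|^3}\cdot\left(\frac{\mathbf x'-\mathbf x''}{|\mathbf x-\mathbf x''|}-\frac{\mathbf x-\mathbf x''}{|\mathbf x'-\mathbf x''|}\right)d^3x'\,d^3x''.$$

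Using $\mathbf x-\mathbf x''=(\mathbf x-\mathbf x')+(\mathbf x'-\mathbf x'')$ in each numerator gives

$$\Phi_W=-U^2-\Phi_2-\nabla\mathcal X\cdot\nabla U+\nabla\cdot\mathcal W_0(\rho\nabla\mathcal X).$$

The Newtonian equations of motion give $\nabla\cdot(\rho\nabla U)=-\ddot\rho+(\rho v_iv_j)_{,ij}+\Delta p$, and so

$$\int r\,\nabla'\cdot(\rho\nabla'U)\,d^3x'=-\ddot{\mathcal X}+\Phi_1-\mathcal A+2\Phi_4.$$

The term $2\,\delta L_3/\delta\rho$ in $\hat g_{00}$ therefore contains $2\xi\ddot{\mathcal X}$. We remove this by a change of time coordinate, using $\dot{\mathcal X}_{,i}=W_i-V_i$. The difference from general relativity is then

$$\begin{aligned}\delta\hat g_{00}&=-2(\beta-1)(U^2+2\Phi_2)-2\xi\left(\Phi_W+\Phi_1-\Phi_2+2\Phi_4-\mathcal A\right),\\\delta\hat g_{0i}&=\xi(V_i-W_i),\qquad\delta\hat g_{ij}=0.\end{aligned}$$

This is the PPN metric of [5] with the parameters (18).
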